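# Subtle Characteristic Classes via Equivariant Sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of A. Smirnov and A. Vishik that the mod 2 motivic cohomology of the Nisnevich classifying space of $O(n)$ is a polynomial ring on the subtle Stiefel–Whitney classes. The proof uses sheaves with a group action in place of motives over simplicial schemes. The same method shows that these classes detect the powers of the fundamental ideal of the Witt ring, without quadratic Grassmannians or the $J$-invariant.

## 1 Introduction

A quadratic form over a field need not split locally in the Nisnevich topology. It does so over a certain subsheaf of the point, and this subsheaf maps to the Nisnevich classifying space $BO(n)$. On this observation A. Smirnov and A. Vishik built a theory of characteristic classes. Their main theorem [SV, Theorem 3.1.1] computes the motivic cohomology of $BO(n)$. Its principal application [SV, Theorem 3.2.27] describes the powers of the fundamental ideal $I$. We prove both results in their original generality, and use no statement of [SV].

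The original computation takes place in the category of motives over a simplicial scheme. It requires coherent motives, a convergent filtration on them, an obstruction argument for recognizing Tate objects, and a comparison of three models of $BO(n-1)$. The later treatments by F. Tanania [T1], [T2] extend this apparatus.

In §2 we regard the cohomology of $BG$ as the cohomology of the sheaf of groups $G$. Passing to a subgroup is then Shapiro's lemma, and the Thom isomorphism can be checked after forgetting the action. This gives a Gysin sequence in a few lines (Prop. 2.2.1). In §3.1 we apply it to the ordinary top Stiefel–Whitney class. That one step identifies the top subtle class, proves that it is non-zero, and lifts the lower classes (Theorem 3.1.1).

The induction over $O(n-1)\subset O(n)$ and the restriction to diagonal matrices come from topology and are also used in [SV]. There too, orientability rests on the fact that $\mathbb Z/2$ has no non-trivial automorphisms. The topos of $G$-sheaves is due to A. Grothendieck and J. Giraud. It was applied to the ordinary Stiefel–Whitney classes by Ph. Cassou-Noguès, T. Chinburg, B. Morin and M. J. Taylor [CCMT].

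In §3.2 we turn to the fundamental ideal (Theorem 3.2.2). The proof in [SV] needs the motive of the highest quadratic Grassmannian, results on the $J$-invariant, the full cohomology of the Čech scheme of a Pfister quadric, and the subtle classes of Pfister forms. We replace all of these by three lemmas drawn from the same Gysin sequence. From [SV] we keep the idea of comparing a form with its Pfister summands, and the appeal to the $J$-filtration theorem of D. Orlov, A. Vishik and V. Voevodsky [OVV]. Our use of the Milnor operations follows V. Voevodsky [V1].

## 2 Equivariant Sheaves and Their Cohomology

As in [SV, §3], $k$ is a field of characteristic different from $2$ containing $\sqrt{-1}$, and $S=\operatorname{Spec}k$. Sheaves and quotients are taken on the Nisnevich site of smooth $k$-schemes.

We write $H^{b,a}$ for hypercohomology in *degree* $b$ with coefficients in the motivic complex $\mathbb Z/2(a)$ of *weight* $a$. This complex is zero for $a<0$. We use the standard properties [MVW]: homotopy invariance, localization and purity, $\mathbb Z(1)=\mathbb G_m[-1]$, and the comparison with higher Chow groups. In particular, for smooth $U$ we have $H^{2a,a}(U)=\operatorname{CH}^a(U)/2$ and $H^{b,a}(U)=0$ for $b>2a$. Also $H^{b,a}(S)=0$ for $b>a$.

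By [V1], $H^{b,a}=H^b_{et}(-,\mathbb Z/2)$ when $a\ge0$ and $b\le a$, and
$$H:=H^{*,*}(S)=K^M_*(k)/2\,[\tau],\qquad \tau\in H^{0,1}(S).$$
Thus, for $a\geq 0$, the complex $\mathbb Z/2(a)$ has no cohomology sheaves in negative degrees, and in degree zero it has the constant sheaf $\mathbb Z/2\cdot\tau^a$.

### 2.1 Equivariant motivic cohomology

**2.1.1.** Let $G$ be a smooth linear algebraic group, and let $D_G$ be the derived category of sheaves of $\mathbb Z/2$-modules with a $G$-action. Give $\mathbb Z/2(a)$ the trivial action and set
$$H_G^{b,a}(M)=\operatorname{Hom}_{D_G}(M,\mathbb Z/2(a)[b]),\qquad M\in D_G .$$
We omit $G$ when it is trivial. A $G$-sheaf of sets $Z$ and the free module on it are denoted by the same letter, so that $Z\otimes Z'=Z\times Z'$. The groups $H_G^{*,*}(Z\otimes M)$ form a module over the ring $H_G^{*,*}(Z)$, and through it over $H_G:=H_G^{*,*}(S)$.

The description of the lowest cohomology sheaf of $\mathbb Z/2(a)$ gives, for $a\ge 0$,
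$$H_G^{<0,a}(Z)=0,\qquad H_G^{0,a}(Z)=\tau^a\cdot\{\text{invariant locally constant functions }Z\to\mathbb Z/2\}.\tag{1}$$

Put $\widetilde Z=\operatorname{Cone}(Z\to S)\in D_G$. It defines relative cohomology:
$$\cdots\to H_G^{b,a}(M\otimes\widetilde Z)\to H_G^{b,a}(M)\to H_G^{b,a}(M\otimes Z)\to H_G^{b+1,a}(M\otimes\widetilde Z)\to\cdots\tag{2}$$

**2.1.2.** Let $K\subset G$ be a smooth subgroup. Taking the fiber over the base point identifies $G$-sheaves over $G/K$ with $K$-sheaves. So restriction to $K$ is the localization of a topos at an object [SGA4, IV, §5]. It has an exact left adjoint, hence preserves injectives, and it commutes with $R\underline{\operatorname{Hom}}$. The adjunction gives Shapiro's lemma:
$$H^{*,*}_G(M\otimes G/K)=H^{*,*}_K(M).$$
Under this identification, pullback along $G/K\to S$ is restriction to $K$.

**2.1.3.** If $G$ acts freely on $Z$, then $G$-sheaves over $Z$ are the same as sheaves over $G\backslash Z$. So pullback is an isomorphism
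$$H^{*,*}(G\backslash Z)\cong H_G^{*,*}(Z).$$
For arbitrary $Z$, apply this to each term of the bar resolution $EG\times Z\to Z$, where $(EG)_p=G^{p+1}$. We obtain
$$H^{*,*}(G\backslash(EG\times Z))\cong H_G^{*,*}(Z),\qquad\text{in particular}\qquad H^{*,*}(BG)\cong H_G .$$
These isomorphisms respect products and restriction to subgroups.

### 2.2 The Gysin sequence

Call a smooth variety $A$ a *sphere of type* $(m)[n]$ if there is a class $\theta_0\in H^{n,m}(\widetilde A)$ such that
$$\cdot\,\theta_0:\ H^{b-n,a-m}(U)\to H^{b,a}(U\otimes\widetilde A)$$
is bijective for all smooth $U$ and all $a,b$. No group action enters this condition.

**2.2.1 Proposition.** *Suppose that the sheaf $G/K$ is represented by a sphere $A$ of type $(m)[n]$. Then there are a class $e\in H_G^{n,m}$ and an exact sequence, natural in $M\in D_G$,*
$$\cdots\to H_G^{b-n,a-m}(M)\xrightarrow{\ e\ }H_G^{b,a}(M)\xrightarrow{\rm res}H_K^{b,a}(M)\xrightarrow{\ \partial\ }H_G^{b-n+1,a-m}(M)\to\cdots$$

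*Proof.* Consider $C(a)=R\underline{\operatorname{Hom}}(\widetilde A,\mathbb Z/2(a))\in D_G$. By 2.1.2 and the hypothesis, after forgetting the action $\theta_0$ gives isomorphisms $\mathbb Z/2(a-m)[-n]\to C(a)$. So $C(m)$ has just one non-zero cohomology sheaf, the constant sheaf $\mathbb Z/2$ in degree $n$. Every action on $\mathbb Z/2$ is trivial, hence $C(m)\cong\mathbb Z/2[-n]$ in $D_G$.

This isomorphism is a class $\theta\in H_G^{n,m}(\widetilde A)$. It restricts to $\theta_0$, the only non-zero element of $H^{n,m}(\widetilde A)$. Multiplication by $\theta$ is a morphism $\mathbb Z/2(a-m)[-n]\to C(a)$ in $D_G$, and it is an isomorphism because it becomes one after forgetting the action. Applying $\operatorname{Hom}_{D_G}(M,-[b])$, we get
$$\cdot\,\theta:\ H_G^{b-n,a-m}(M)\cong H_G^{b,a}(M\otimes\widetilde A).$$
Substitute this and Shapiro's lemma into (2), and let $e$ be the image of $\theta$ in $H_G$. $\square$

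## 3 Subtle Classes of Quadratic Forms

### 3.1 The cohomology ring of $BO(n)$

Let $q_n$ be the sum of $n$ squares and $O(n)$ its orthogonal group. Denote by
$$w_i\in H^{i,i}(BO(n)),\qquad c_i\in H^{2i,i}(BO(n))$$
the pullbacks of the Stiefel–Whitney classes [EKV], [J] and of the Chern classes from the étale classifying space. Let $\delta(i)=i-2[i/2]$.

**3.1.1 Theorem** (A. Smirnov, A. Vishik). *There are unique classes $u_i\in H^{i,[i/2]}(BO(n))$, $1\le i\le n$, such that*
$$H^{*,*}(BO(n))=H[u_1,\dots,u_n],\qquad w_i=\tau^{[(i+1)/2]}u_i,\qquad c_i=\tau^{\delta(i)}u_i^2 .$$

The proof is given in 3.1.4, after we have examined two subgroups of $O(n)$.

**3.1.2 Proposition.** *Let $n\ge1$ and $m=[n/2]$. The affine quadric $A=\{q_n=1\}$ represents the sheaf $O(n)/O(n-1)$ and is a sphere of type $(m)[n]$.*

*Proof.* The stabilizer of $v_0=(0,\dots,0,1)$ is $O(n-1)$. Let $v$ be a point of $A$ over a local ring. Since $q_n(v-v_0)+q_n(v+v_0)=4$, one of the two summands is a unit. In the first case the reflection in $v-v_0$ takes $v_0$ to $v$. In the second case minus the reflection in $v+v_0$ does so. This proves the first claim.

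As $\sqrt{-1}\in k$, we can write $q_n=\sum_{j=1}^m y_jz_j$ for even $n$, and $q_n=\sum_{j=1}^m y_jz_j+t^2$ for odd $n$. Consider the smooth map $y:A\to\mathbb A^m$, and let $F=y^{-1}(0)$. By homotopy invariance, $H^{*,*}(U\otimes\widetilde A)$ is the relative cohomology of $U\times A\to U\times\mathbb A^m$.

Where $y_j\ne0$ we can solve for $z_j$. So, away from the origin, $y$ is a Zariski locally trivial bundle of affine spaces and has no relative cohomology. We may therefore impose supports over the origin, which gives an exact sequence
$$\cdots\to H^{b,a}(U\otimes\widetilde A)\to H^{b,a}_{U\times0}(U\times\mathbb A^m)\xrightarrow{\,y^*}H^{b,a}_{U\times F}(U\times A)\to\cdots$$
By purity, $y^*$ is the pullback $H^{b-2m,a-m}(U)\to H^{b-2m,a-m}(U\times F)$.

For even $n$, the fiber $F$ is empty. For odd $n$, it consists of the two copies $t=\pm1$ of $\mathbb A^m$, and $y^*$ is the diagonal embedding. In both cases $H^{*,*}(U\otimes\widetilde A)$ is free over $H^{*,*}(U)$ on one generator of degree $n$ and weight $m$. The sequence is natural in $U$, so this generator comes from $U=S$. $\square$

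**3.1.3.** The diagonal subgroup $\Delta=O(1)^n$ is the constant group $(\mathbb Z/2)^n$. Hence
$$H_\Delta=H\otimes H^*((\mathbb Z/2)^n,\mathbb Z/2)=H[x_1,\dots,x_n],\qquad x_j\in H_\Delta^{1,0},$$
and $\tau$ is not a zero divisor in this ring.

For the $j$-th coordinate line, $w_1$ is the class $\tau x_j$ of the corresponding $\mu_2$-torsor. The class $c_1$ is its Bockstein, which is $\tau x_j^2$ because $\beta\tau=\{-1\}=0$. Let $\sigma_i$ be the $i$-th elementary symmetric polynomial in the $x_j$. The Whitney formulas give
$$w_i|_\Delta=\tau^i\sigma_i,\qquad c_i|_\Delta=\tau^i\sigma_i^2.\tag{3}$$
They also show that restriction to $O(n-1)$ preserves $w_i$ for $i<n$ and kills $w_n$.

**3.1.4 Proof of Theorem 3.1.1.** Write $R_n=H_{O(n)}=H^{*,*}(BO(n))$. We use induction on $n$, starting with $R_0=H$. Let $m=[n/2]$. Propositions 2.2.1 and 3.1.2 provide a class $u_n:=e\in R_n^{n,m}$ and an exact sequence
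$$R_n^{b-n,a-m}\xrightarrow{u_n}R_n^{b,a}\to R_{n-1}^{b,a}\to R_n^{b-n+1,a-m}\xrightarrow{u_n}R_n^{b+1,a}.$$

The class $w_n$ restricts to zero in $R_{n-1}$. So it is $u_n$ times an element of $R_n^{0,n-m}$, and this group is $\{0,\tau^{n-m}\}$ by (1). Since $w_n\neq0$ by (3), we get
$$w_n=\tau^{n-m}u_n,\qquad u_n|_\Delta=\tau^m\sigma_n .$$

In particular, multiplication by $u_n$ is injective on $R_n^{0,*}=\mathbb Z/2[\tau]$. As $R_n$ vanishes in negative degrees, the sequence shows that $R_n\to R_{n-1}$ is bijective in degrees $b<n$. Thus $u_1,\dots,u_{n-1}$ lift uniquely to $R_n$, and the lifts still satisfy $w_i=\tau^{[(i+1)/2]}u_i$.

By the inductive assumption and exactness, every element of $R_n$ of degree $b$ is a polynomial in $u_1,\dots,u_{n-1}$ plus $u_n$ times an element of degree $b-n$. Induction on $b$ shows that $u_1,\dots,u_n$ generate $R_n$ over $H$.

From (3) we obtain
$$u_i|_\Delta=\tau^{[i/2]}\sigma_i.\tag{4}$$
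These elements are algebraically independent over $H$. Hence $R_n=H[u_1,\dots,u_n]$, and $R_n\to H_\Delta$ is injective. The formula for $c_i$ now follows from (3) and (4). Finally, $\tau$ is not a zero divisor in $R_n$, so $w_i$ determines $u_i$. $\square$

### 3.2 Powers of the fundamental ideal

**3.2.1.** Let $q$ be a non-degenerate form of dimension $N$, and let $X_q=\operatorname{Iso}(q\to q_N)$. The quotient sheaf $\mathcal X_q=O(N)\backslash X_q$ is the image of $X_q\to S$. It is stalkwise equivalent to the Čech simplicial scheme of $X_q$. By Hensel's lemma, a smooth variety maps to $\mathcal X_q$ exactly when $q\cong q_N$ over all its residue fields. For even $N$, this means that $q$ is hyperbolic over them.

The *subtle Stiefel–Whitney class* $u_i(q)$ is the image of $u_i$ in $H^{*,*}_{O(N)}(X_q)=H^{*,*}(\mathcal X_q)$. It is zero for $i>N$ by convention. By 2.1.3, it is the pullback of $u_i$ along the classifying map, as in [SV]. These classes commute with field extensions, by the uniqueness in Theorem 3.1.1.

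**3.2.2 Theorem** (A. Smirnov, A. Vishik). *For an even-dimensional form $q$ and $n\ge1$, the following are equivalent:*

1. *$q\in I^n$;*
2. *$u_i(q)=0$ for $1\le i<2^{n-1}$;*
3. *$u_{2^r}(q)=0$ for $0\le r\le n-2$.*

The parity assumption is implicit in [SV], since the form $\langle1\rangle$ has trivial classes. The proof is given in 3.2.8. We begin by descending through the chain of orthogonal groups.

**3.2.3 Lemma.** *Suppose that $u_i(q)=0$ for $0<i<s$, and let $P$ be a non-empty smooth variety. Then*

*(a) $H^{b,a}(\mathcal X_q)\to H^{b,a}(X_q)$ is injective for $b<s$;*

*(b) $H^{b,a}(\mathcal X_q\otimes\widetilde P)\to H^{b,a}(X_q\otimes\widetilde P)$ is injective for $b\le s$.*

*Proof.* Let $M$ be $X_q$ or $X_q\otimes\widetilde P$ respectively, with trivial action on $P$. By 2.1.3, our map is the composite
$$H^{b,a}_{O(N)}(M)\to H^{b,a}_{O(N-1)}(M)\to\dots\to H^{b,a}_{O(0)}(M).$$
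By Proposition 2.2.1, the step from $O(i)$ to $O(i-1)$ has kernel $u_i\cdot H^{b-i,\,a-[i/2]}_{O(i)}(M)$.

For $i<s$ this is zero, because $u_i$ acts through the restriction of $u_i(q)$ to $H^{*,*}_{O(i)}(X_q)$. For $i\ge s$ the group $H_{O(i)}^{b-i,*}(M)$ itself vanishes. In case (a) this is (1). In case (b) it follows from (1) and (2), since pullback of functions along $X_q\times P\to X_q$ is injective. $\square$

**3.2.4.** Let $\pi=\langle1\rangle\perp\pi'$ be an $r$-fold Pfister form, $r\geq1$, and put $m=2^{r-1}-1$. Its projective quadric $Y_\pi$ has dimension $2m$. The affine quadric $A_\pi=\{\pi'=1\}$ is the complement of a hyperplane section of $Y_\pi$.

Witt cancellation gives $\mathcal X_{\pi'}=\mathcal X_\pi$. An isotropic Pfister form is hyperbolic, so this sheaf is also the image of $Y_\pi\to S$ and of $A_\pi\to S$. Thus $\pi'\cong q_{2m+1}$ locally on $A_\pi$. By Proposition 3.1.2, the map $\varphi\mapsto\varphi^{-1}(v_0)$ then identifies $O(2m)\backslash X_{\pi'}$ with $A_\pi$. The Gysin sequence for $O(2m)\subset O(2m+1)$ and $M=X_{\pi'}$ becomes
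$$\cdots\to H^{b,a}(\mathcal X_\pi)\to H^{b,a}(A_\pi)\xrightarrow{\ \partial\ }H^{b-2m,a-m}(\mathcal X_\pi)\to H^{b+1,a}(\mathcal X_\pi)\to\cdots\tag{5}$$
This recovers the familiar sequence for M. Rost's motive; compare [V1, §4] and [PS].

**3.2.5 Lemma.** *If $\pi$ is anisotropic, then $H^{2m+1,m}(\mathcal X_\pi)\ne0$.*

*Proof.* Otherwise, (5) gives a class in $\operatorname{CH}^m(A_\pi)/2$ with boundary $1$. Extend it to $z\in\operatorname{CH}^m(Y_\pi)/2$. Let $L/k$ be a quadratic extension splitting $\pi$. By naturality, the boundary is still $1$ over $L$.

The group $\operatorname{CH}^m(Y_{\pi,L})/2$ has a basis $l,l'$ of classes of maximal linear subspaces, and $l+l'=h^m$, where $h$ is the hyperplane class [EKM, §68]. On $A_{\pi,L}$ the class $h^m$ is $0$ if $m>0$ and $1$ if $m=0$, so its boundary is zero. Hence $z_L$ is $l$ or $l'$, and the zero-cycle $z\cdot h^m$ has odd degree. By Springer's theorem, $\pi$ is isotropic. $\square$

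For the next lemma, recall that the Milnor operation $Q_j$ raises degree by $2^{j+1}-1$ and weight by $2^j-1$. We use the following theorem of V. Voevodsky [V1, §3]: *for an $n$-fold Pfister form $\pi$ over a perfect field and $j\le n-1$, one has $\operatorname{Ker}Q_j=\operatorname{Im}Q_j$ on $H^{*,*}(\widetilde{\mathcal X}_\pi)$.*

**3.2.6 Lemma.** *Let $n\ge2$, and let $P$ be a finite product of varieties $A_\pi$ attached to $n$-fold Pfister forms. Then, for every smooth affine $U$,*
$$H^{b,a}(U\otimes\widetilde P)=0\qquad\text{for } b\ge2a,\ \ a\le2^{n-3}.$$

*Proof.* By the exact sequence of a triple, we may add the factors one at a time. So let $P=A_\pi$.

Our groups are computed by the cone of the flat pullback of Bloch's cycle complexes along $U\times A_\pi\to U$. Filter by codimension in $U$ and use localization [B]. The terms contributing to $H^{b,a}$ are the groups $H^{b-2c,a-c}(\widetilde A_\pi)$ over the residue fields of the points of codimension $c$. Our range is stable under this shift, so it suffices to treat $U=S$ over an arbitrary field. Finite purely inseparable extensions have odd degree, so by transfer we may assume that the field is perfect.

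In weight $0$ the cohomology of $\widetilde A_\pi$ vanishes, because $A_\pi$ is geometrically connected. For $n\ge3$ it also vanishes in weight $1$. Indeed, $\operatorname{Pic}Y_\pi$ is freely generated by the integral divisor $Y_\pi\setminus A_\pi$, so $A_\pi$ has only constant units and trivial Picard group. This settles $n\le3$.

Let $n\ge4$. By (5), $\widetilde A_\pi$ and $\widetilde{\mathcal X}_\pi$ have the same cohomology in weights less than $m=2^{n-1}-1$. In particular, $H^{*,\le1}(\widetilde{\mathcal X}_\pi)=0$. By Voevodsky's theorem, $Q_j$ is therefore injective in weights $\le2^j$, for $j\le n-1$.

It follows that $Q_{n-2}Q_{n-3}$ embeds our group in $H^{b',a'}(\widetilde{\mathcal X}_\pi)$, where
$$a'=a+2^{n-3}+2^{n-2}-2<m,\qquad b'\ge2a'+2 .$$
This group equals $H^{b',a'}(\widetilde A_\pi)$. It is zero by (2), as $H^{b'-1,a'}(A_\pi)=H^{b',a'}(S)=0$. $\square$

The last ingredient is the usual consequence of the Wu formula; compare [SV, Prop. 3.1.12].

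**3.2.7 Lemma.** *The least $s>0$ with $u_s(q)\ne0$, if it exists, is a power of $2$.*

*Proof.* We use the Cartan formula and instability [V2, §9] (see [HKØ] for imperfect fields). Instability says that $Sq^j$ vanishes on $H^{0,1}$ and $H^{1,1}$ for $j\ge2$. Since also $Sq^1\tau=\{-1\}=0$, all squares are $\tau$-linear. Hence, in $H_\Delta$, we have $Sq^1x_i=x_i^2$ and $Sq^jx_i=0$ for $j\ge2$.

As $\{-1\}=0$, the operations $\tau^{-[j/2]}Sq^j$ on $H_\Delta[\tau^{-1}]$ satisfy the classical Cartan formula. So they act on $\mathbb Z/2[x_1,\dots,x_N]$ as the topological squares.

Suppose $s=p+j$, where $p$ is a power of $2$ and $0<j<p$. The classical Wu formula reads
$$Sq^j_{top}\,\sigma_p=\sum_{t=0}^j\binom{p-j+t-1}{t}\sigma_{j-t}\,\sigma_{p+t},$$
and its last coefficient $\binom{p-1}{j}$ is odd. Moreover, $p/2+[j/2]=[s/2]$. By (4) and the injectivity of $R_N\to H_\Delta$,
$$Sq^ju_p\equiv u_s\pmod{(u_1,\dots,u_j)}.$$
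Since $p,j<s$, this forces $u_s(q)=0$, a contradiction. $\square$

**3.2.8 Proof of Theorem 3.2.2.** For $n=1$ all three conditions hold, so let $n\ge2$.

$(1\Rightarrow3)$. Write the Witt class of $q$ as a sum of $n$-fold Pfister forms $\pi_j$, and put $P=\prod A_{\pi_j}$. The form $q$ is hyperbolic over every residue field of $P$, so $\mathcal X_q\times P=P$.

We show by induction on $s$ that $u_s(q)=0$ for $1\le s\le2^{n-2}$. Put $a=[s/2]$. The class $u_s(q)$ lies in the middle term of the exact sequence
$$H^{s,a}(\mathcal X_q\otimes\widetilde P)\to H^{s,a}(\mathcal X_q)\to H^{s,a}(P).$$
By Lemma 3.2.3(b), the left term embeds in $H^{s,a}(X_q\otimes\widetilde P)$, which is zero by Lemma 3.2.6. By (2), the right term lies between $H^{s,a}(S)$ and $H^{s+1,a}(\widetilde P)$. The former vanishes because $s>a$, and the latter by Lemma 3.2.6. Hence $u_s(q)=0$.

$(3\Rightarrow2)$. This follows from Lemma 3.2.7.

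$(2\Rightarrow1)$. We use the $J$-filtration theorem ([OVV, Theorem 4.3]; see [EKM, §40] for arbitrary characteristic): *an even-dimensional form outside $I^n$ becomes, over some field extension, Witt equivalent to a scalar multiple of an anisotropic $r$-fold Pfister form $\pi$ with $1\le r<n$.*

Suppose that $q\notin I^n$, and pass to such an extension. Then $\mathcal X_q=\mathcal X_\pi$, and condition 2 still holds. With $m=2^{r-1}-1$ we have $2m+1<2^{n-1}$. So Lemma 3.2.3(a) embeds $H^{2m+1,m}(\mathcal X_\pi)$ in $H^{2m+1,m}(X_q)$. The latter group is zero because $X_q$ is a smooth variety. This contradicts Lemma 3.2.5. $\square$

## References

[B] S. Bloch, *The moving lemma for higher Chow groups*, J. Algebraic Geom. 3 (1994), 537–568.

[CCMT] Ph. Cassou-Noguès, T. Chinburg, B. Morin, M. J. Taylor, *The classifying topos of a group scheme and invariants of symmetric bundles*, arXiv:1301.4928.

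[EKM] R. Elman, N. Karpenko, A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, AMS Colloquium Publications 56, 2008.

[EKV] H. Esnault, B. Kahn, E. Viehweg, *Coverings with odd ramification and Stiefel–Whitney classes*, J. Reine Angew. Math. 441 (1993), 145–188.

[HKØ] M. Hoyois, S. Kelly, P. A. Østvær, *The motivic Steenrod algebra in positive characteristic*, J. Eur. Math. Soc. 19 (2017), 3813–3849.

[J] J. F. Jardine, *Universal Hasse–Witt classes*, Contemp. Math. 83 (1989), 83–100.

[MVW] C. Mazza, V. Voevodsky, C. Weibel, *Lecture Notes on Motivic Cohomology*, Clay Mathematics Monographs 2, 2006.

[OVV] D. Orlov, A. Vishik, V. Voevodsky, *An exact sequence for $K^M_*/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007), 1–13.

[PS] V. Petrov, N. Semenov, *Rost motives, affine varieties, and classifying spaces*, arXiv:1506.07788.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305.

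[SV] A. Smirnov, A. Vishik, *Subtle characteristic classes*, arXiv:1401.6661.

[T1] F. Tanania, *Subtle characteristic classes for Spin-torsors*, Math. Z. 301 (2022), 41–74.

[T2] F. Tanania, *A Serre-type spectral sequence for motivic cohomology*, arXiv:2208.03254.

[V1] V. Voevodsky, *Motivic cohomology with $\mathbb Z/2$-coefficients*, Publ. Math. IHÉS 98 (2003), 59–104.

[V2] V. Voevodsky, *Reduced power operations in motivic cohomology*, Publ. Math. IHÉS 98 (2003), 1–57.
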